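\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newcommand\R{\mathbb R}
\newcommand\om{\omega}
\newcommand\vf{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\si{\sigma}
\newcommand\we{\wedge}
\newcommand\MA{\mathrm{MA}}
\newcommand\Ent{\mathrm{Ent}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\m{\mathfrak m}
\newcommand\cP{\mathcal P}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\demo{\noindent{\bf Proof. }}
\newcommand\fin{\hfill$\blacktriangleright$\medskip}

\title{The complex Monge-Amp\`ere equation on collapsed limits of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We construct a Monge-Amp\`ere operator on any compact Gromov-Hausdorff limit of $n$-dimensional K\"ahler manifolds with Ricci curvature bounded below, assuming neither a polarization nor a lower bound on the volume. We determine its range. For $L^p$ densities, $p>1$, we obtain a bounded solution which is the limit of the solutions on the approximating manifolds. An example shows that the latter need not be equicontinuous.

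\section{Introduction}

Let $(X_i,\om_i)$ be compact connected K\"ahler manifolds of dimension $n$ such that
$$\Ric(\om_i)\ge-\om_i,\qquad \mathrm{diam}(X_i,\om_i)\le D. \leqno(H)$$
The volumes $V_i=\int_{X_i}\om_i^n$ may tend to zero. Put $dd^c=i\partial\bar\partial$, $\mu_i=\om_i^n/V_i$ and $\MA(u)=(\om_i+dd^cu)^n/V_i$. Let $\cP_i$ be the set of continuous $\om_i$-plurisubharmonic functions. Given probability densities $f_i\in L^p(\mu_i)$, $p>1$, the equation
$$\MA(\vf_i)=f_i\,\mu_i,\qquad \int_{X_i}\vf_i\,d\mu_i=0 \leqno(\star)_i$$
has exactly one solution in $\cP_i$, by the work of Yau [Y] and Ko\l odziej [K1].

A subsequence of $(X_i,\om_i,\mu_i)$ converges to a compact metric measure space $(Z,d,\m)$, see [CC]. We ask what becomes of $(\star)_i$ in the limit.

For polarized non-collapsing sequences, $Z$ is a projective variety [DS], [LS], and classical pluripotential theory applies; see [GSS1], [GSS2] for recent results on the metric geometry of singular K\"ahler spaces. Collapsing has mostly been studied in particular families. Eyssidieux, Guedj and Zeriahi [EGZ] and Demailly and Pali [DP] bounded the solutions when the K\"ahler class degenerates along a fibration. Y.~Li [Li] did so for polarized Calabi-Yau degenerations, where the relevant limit equation is the non-Archimedean one of [BFJ].

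Under $(H)$ alone, $Z$ may have odd dimension and has no known charts. We therefore work with the energy
$$E_i(u)=\frac1{(n+1)V_i}\sum_{k=0}^n\int_{X_i}u\,(\om_i+dd^cu)^k\we\om_i^{n-k},$$
whose differential is $\MA$.

Embed $Z$ and the $X_i$ isometrically in a compact metric space $W$, so that $X_i\to Z$ in the Hausdorff sense and $\mu_i\to\m$ weakly. For $u_i\in L^1(\mu_i)$ and $u\in L^1(\m)$, write $u_i\to u$ if
$$\|u_i-g\|_{L^1(\mu_i)}\longrightarrow\|u-g\|_{L^1(\m)}\quad\text{for all } g\in C(W).$$
Let $E(u)$ be the supremum of $\limsup E_i(u_i)$ over all sequences $u_i\in\cP_i$ with $u_i\to u$, and set $\cE(Z)=\{E>-\infty\}$. We call such a sequence a \emph{lift} of $u\in\cE(Z)$ if $E_i(u_i)\to E(u)$.

We shall see that each $u\in\cE(Z)$ agrees almost everywhere with the upper semicontinuous function
$$u^*=\inf\{g\in C(Z):\ g\ge u\ \ \m\text{-a.e.}\}.$$
For a probability measure $\nu$ on $Z$, put $F_\nu(u)=E(u)-\int_Zu^*d\nu$.

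\medskip
\noindent{\bf THEOREM.} {\it After passing to a subsequence, $\cE(Z)$ is convex, each of its elements has a lift, and the following hold.
\begin{itemize}
\item[(i)] For each $u\in\cE(Z)$ there is a probability measure $\MA(u)$ on $Z$ such that $\MA(u_i)\to\MA(u)$ weakly for every lift $(u_i)$ of $u$.
\item[(ii)] The equation $\MA(\vf)=\nu$ has a solution in $\cE(Z)$ if and only if $F_\nu$ is bounded above. In that case all maximizing sequences of mean zero converge in $L^1(\m)$ to the same solution $\vf_\nu$. Any continuous solution of mean zero equals $\vf_\nu$.
\item[(iii)] If $\nu=f\m$ with $\|f\|_{L^p(\m)}\le A$ and $p>1$, then $\vf_\nu$ exists, it is the only maximizer of $F_\nu$ of mean zero, and
$$\|\vf_\nu\|_{L^\infty(Z)}\le M(n,D,p,A).$$
Whenever $f_i\mu_i\to f\m$ weakly with $\sup_i\|f_i\|_{L^p(\mu_i)}<\infty$, the solutions of $(\star)_i$ are uniformly bounded and form a lift of $\vf_\nu$.
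\item[(iv)] Let $\Delta$ be half the Cheeger-Colding Laplacian of $Z$. If $h\in C(Z)$ has mean zero and $|h|\le1/4$, then
$$\|\vf_{(1+h)\m}-\Delta^{-1}h\|_{L^1(\m)}\le C(n,D)\,\|h\|_{L^2(\m)}^2.$$
\end{itemize}}

Statement (ii) is an existence theorem of Calabi-Yau type on $Z$. By (iv), the equation linearizes to the Poisson equation of the limit metric.

The theorem applies to every sequence of $n$-dimensional Ricci-flat K\"ahler manifolds of diameter one. By the diameter bound of [To], it also applies without rescaling to the Ricci-flat metrics of a fixed manifold whose classes tend to an arbitrary nef class. No fibration is needed.

On a fixed manifold the solutions are H\"older continuous [K2], so one might expect them to be equicontinuous in (iii). This is false.

\medskip
\noindent{\bf PROPOSITION.} {\it On $\mathbb P^1\times\mathbb P^1$ there are K\"ahler metrics $\om_i$ of positive Ricci curvature and bounded diameter, uniformly bounded densities $f_i$, and points $x_i,x_i'$ such that $d_{\om_i}(x_i,x_i')\to0$ and $\vf_i(x_i)-\vf_i(x_i')\ge1/3$.}

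\medskip
Two questions are left open. We do not know whether $\MA$ is injective modulo constants on all of $\cE(Z)$. Nor do we prove that the limit is independent of the subsequence, so the convergence of Ricci-flat metrics at a general nef class is not settled here. We also note that the fibrations of [EGZ] are not assumed to satisfy $(H)$, so the theorem does not contain their result.

We use the variational method of [BBGZ]. Working with maximizing sequences and a uniform differentiability estimate for envelopes is an idea of Boucksom and Jonsson [BJ]. The difficulty specific to our setting is that functions on $X_i$ can have wells which disappear in $Z$, and Monge-Amp\`ere mass might sit in them. Lemma 2.6 shows that this does not happen for lifts.

The bound in (iii) follows from Yau's iteration when $p>n$. For $p>1$ we need uniform exponential integrability. We derive it from the convexity of the K-energy [BB2], much as Borell's lemma [Bo] derives exponential tails from log-concavity.

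\section{Proof of the theorem}

In \S\S2.1--2.3, $(X,\om)$ is a single manifold satisfying $(H)$ and we drop the index $i$. Unless stated otherwise, constants $C$ depend only on $n$ and $D$.

\subsection{Preliminary remarks}

\noindent{\bf Riemannian estimates.} Write $\Delta u=\mathrm{tr}_\om dd^cu$, $|\partial u|^2=\mathrm{tr}_\om(du\we d^cu)$ and $\kappa=1+1/n$. The Poincar\'e inequality for $\mu$ holds with a uniform constant, and so does the Sobolev inequality [Ga]:
$$\Big(\int_X|w|^{2\kappa}d\mu\Big)^{1/\kappa}\le C\int_X(|\partial w|^2+w^2)\,d\mu.\leqno(1)$$
The Green function of $-\Delta$ with respect to $\mu$, normalized to have mean zero, is at least $-C$, see [BM]. Hence $\Delta^{-1}$ has norm at most $C$ on functions of mean zero in $L^1(\mu)$, and
$$\sup_Xu\le\int_Xu\,d\mu+C\quad\text{for every $\om$-psh } u.\leqno(2)$$
Finally, for $0<t\le1$, the heat kernel estimates of [LY] give
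$$\|e^{t\Delta}w\|_\infty+\mathrm{Lip}(e^{t\Delta}w)\le C(t)\|w\|_{L^1(\mu)},\qquad
\|e^{t\Delta}g-g\|_\infty\le C\sqrt t\,\mathrm{Lip}(g).\leqno(3)$$

\noindent{\bf Energy estimates.} We refer to [GZ] for the basic facts of pluripotential theory. Put $\om_u=\om+dd^cu$. The energy is increasing and concave, and
$$E(b)\le E(a)+\int_X(b-a)\,\MA(a).\leqno(4)$$
In particular $\int u\,\MA(u)\le E(u)\le\int u\,d\mu$. If $u\le0$, then $\int|u|\,\MA(u)\le(n+1)|E(u)|$.

For $a,b\in\cP$ set
$$T_{a,b}=\frac1V\sum_{k=0}^{n-1}\om_a^k\we\om_b^{n-1-k},$$
$$I(a,b)=\int_X(a-b)(\MA(b)-\MA(a))=\int_Xd(a-b)\we d^c(a-b)\we T_{a,b}.$$
Integration by parts and the Cauchy-Schwarz inequality give
$$\Big|\int_Xh\,(\MA(a)-\MA(b))\Big|^2\le I(a,b)\int_Xdh\we d^ch\we T_{a,b}\leqno(5)$$
when $h$ is smooth or belongs to $\cP$. The second derivative of $s\mapsto E((1-s)a+sb)$ is at most $-n(s(1-s))^{n-1}I(a,b)$. Hence, for some $c_n>0$,
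$$E\Big(\frac{a+b}2\Big)-\frac{E(a)+E(b)}2\ge c_n\,I(a,b).\leqno(6)$$

Let $u_0,\dots,u_n\in\cP$ be nonpositive, with average $\bar u$. Since $|u_0|\le(n+1)|\bar u|$ and $\om_{u_j}\le(n+1)\om_{\bar u}$, concavity yields
$$\frac1V\int_X|u_0|\,\om_{u_1}\we\dots\we\om_{u_n}\le(n+1)^{n+2}\max_j|E(u_j)|.\leqno(7)$$
We also use [BBEGZ, Lemma 1.9]: with $\gamma=2^{1-n}$,
$$\int_X|\partial(a-b)|^2d\mu\le C\,I(a,b)^\gamma\,\big(I(a,0)+I(b,0)\big)^{1-\gamma}.\leqno(8)$$

\noindent{\bf Geodesics.} Let $u$ be a smooth K\"ahler potential, and let $(u_t)_{0\le t\le1}$ be the weak geodesic from $0$ to $u$. It is of class $C^{1,1}$ and convex in $t$, see [Ch], [CTW]. We need two further properties.

First, the law of $\dot u_t$ under $\MA(u_t)$ does not depend on $t$, and its mean is $E(u)$, see [Be].

Second, the K-energy twisted by a smooth closed semipositive form is convex along $(u_t)$, see [BB2] and [BDL, Theorem 1.2]. For the form $\Ric(\om)+\om$, this functional equals, up to a multiple of the affine function $E(u_t)$,
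$$\cM(u)=\Ent(u)+E(u)-\int_Xu\,\MA(u),\qquad \Ent(u)=\int_X\log\frac{\MA(u)}\mu\,\MA(u).$$
As $\cM(0)=0$ and $\Ent\le\cM$, we get $\Ent(u_t)\le t\cM(u)$. The inequality $x\le(x\log x-x+1)+2$, in which the bracket is nonnegative, then gives
$$\MA(u_t)(S)\le t\,\cM(u)+2\mu(S)\quad\text{for every Borel set } S.\leqno(9)$$

\subsection{Uniform integrability}

\begin{lem}
There is $\ep=\ep(n,D)\in\,]0,1/4[$ with the following property. If $u\le0$ is a smooth K\"ahler potential, $\si_0\ge1$, and $\MA(u)\{u<-\si_0\}\le2\ep$, then
$$|E(u)|\le C\,(\Ent(u)+\si_0).$$
\end{lem}

\demo Let $v\in\cP$ and $a>0$. Let $\chi$ equal $1$ on $]-\infty,-2a]$, vanish on $[-a,\infty[$, and be affine in between. Stokes' formula gives
$$\int_X\chi(v)\,(\MA(v)-\mu)\ge\frac1n\int_X|\chi'(v)|\,|\partial v|^2d\mu=\frac an\int_X|\partial\chi(v)|^2d\mu.$$
Applying (1) to $\chi(v)$, we obtain
$$\mu\{v<-2a\}^{1/\kappa}\le C\big(a^{-1}\MA(v)\{v<-a\}+\mu\{v<-a\}\big).\leqno(10)$$

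Now let $(u_t)$ be the geodesic from $0$ to $u$. Put $H=\cM(u)+1$ and $m(\si)=\MA(u_t)\{\dot u_t<-\si\}$, which does not depend on $t$. Convexity in $t$ gives $t\dot u_0\le u_t\le t\dot u_t$, so for $0<t\le1$
$$\mu\{u_t<-t\si\}\le m(\si)\le\MA(u_t)\{u_t<-t\si\}.$$
Taking $t=1$ shows that $m(\si)\le2\ep$ for $\si\ge\si_0$. Combining these bounds with (9), and with (10) for $v=u_t$ and $a=t\si$, we find
$$m(2\si)\le tH+C\Big(\frac{tH+m(\si)}{t\si}\Big)^\kappa+C\,m(\si)^\kappa.$$

Let $\eta=2^{-\kappa-2}$ and require that $C(2\ep)^{\kappa-1}\le\eta$. If $m(\si)>0$, choose $t=\eta\,m(\si)/H$. This gives, for all $\si\ge\si_0$,
$$m(2\si)\le2^{-\kappa-1}m(\si)+C(H/\si)^\kappa.$$
The number $N=\sup_{\si>0}\si^\kappa m(\si)$ is finite because $\dot u_0$ is bounded. The last inequality shows that $N\le(2\si_0)^\kappa+N/2+CH^\kappa$. Thus $N^{1/\kappa}\le C(H+\si_0)$, with $C$ independent of $\ep$.

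Since $\dot u_0\le u\le0$,
$$|E(u)|=\int_0^\infty m(\si)\,d\si\le\si_0+\int_0^\infty\min(2\ep,N\si^{-\kappa})\,d\si\le\si_0+C\ep^{1-1/\kappa}(H+\si_0).$$
Finally $H\le\Ent(u)+n|E(u)|+1$. For small $\ep$, the term in $|E(u)|$ is absorbed by the left hand side. \fin

\begin{lem}
There is $\alpha=\alpha(n,D)>0$ such that $\int_Xe^{-\alpha w}d\mu\le C$ for every $\om$-psh function $w$ with $\sup_Xw=0$.
\end{lem}

\demo By regularization we may assume that $w$ is smooth. Fix $s\ge1$ such that $U=\{w<-s\}$ is not empty. Choose a smooth probability density $\rho\le2/\mu(U)$ supported in $U$.

By [Y], an equation $\MA(u)=e^{G(x,u)}\mu$, with $G$ smooth and nondecreasing in $u$, has a smooth K\"ahler solution as soon as the right hand side has mass one for some function. We can therefore solve
$$\MA(u)=(\ep\rho+e^u)\,\mu.$$
The maximum principle gives $u\le0$. Hence $\Ent(u)\le\log(3/\mu(U))$, and clearly $\MA(u)\{u<\log\ep\}\le2\ep$. Lemma 2.1 yields
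$$I(u,0)\le(n+1)|E(u)|\le C\log(3/\mu(U)).$$

The function $h=\max(w,-s)$ satisfies $\int dh\we d^ch\we T_{u,0}\le\int|h|\,\om_h\we T_{u,0}\le ns$. By (2) and (5),
$$\ep s\le\int_X|h|\,\MA(u)\le C+\big(ns\,I(u,0)\big)^{1/2}.$$
Therefore $s\le C\log(3/\mu(U))$, that is, $\mu\{w<-s\}\le3e^{-s/C}$. \fin

The capacity method of [K1], [EGZ] now applies. We use it in the form of [DGG, Theorem A]: the oscillation of the bounded solution of $\MA(\vf)=f\mu$ is controlled by $n$, $p$, $\|f\|_{L^p(\mu)}$ and the two constants of Lemma 2.2. Consequently
$$\|\vf_i\|_\infty\le M(n,D,p,A)\quad\text{if }\ \|f_i\|_{L^p(\mu_i)}\le A.\leqno(11)$$

\subsection{Uniform control of envelopes}

For $R\ge1$ let $\cP(R)=\{u\in\cP:\ u\le R,\ E(u)\ge-R\}$. A \emph{test function of size $R$} is a function
$$h=\chi(g+v-w),$$
where $v,w\in\cP(R)$, the function $g$ is $R$-Lipschitz with $|g|\le R$, and $\chi:\R\to\R$ is $1$-Lipschitz with $\chi(0)=0$.

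For a continuous function $q$, let $P(q)$ be the largest $\om$-psh function below $q$. It is continuous, and $\MA(P(q))$ is carried by $\{P(q)=q\}$, see [GZ].

\begin{lem}
There are $B,s_0>0$, depending only on $n,D,R$, such that for all $a,b\in\cP(R)$, all test functions $h$ of size $R$, and $0<s\le s_0$,
$$\Big|\int_Xh\,(\MA(a)-\MA(b))\Big|\le B\,I(a,b)^{1/2},\leqno(12)$$
$$P(a+sh)\in\cP(B),\qquad E(P(a+sh))\ge E(a)+s\int_Xh\,\MA(a)-Bs^2.\leqno(13)$$
\end{lem}

\demo To prove (12) we may assume, by uniform approximation, that $\chi,g,v,w$ are smooth. Then
$$dh\we d^ch\le C\,(R^2\om+dv\we d^cv+dw\we d^cw).$$
We have $\int\om\we T_{a,b}=n$. By (7),
$$\int_Xdv\we d^cv\we T_{a,b}\le\int_X(R-v)\,\om_v\we T_{a,b}\le CR,$$
and likewise for $w$. So (12) follows from (5).

Put $a_s=P(a+sh)$, with $s\le1$. Since $|h|\le R+(R-v)+(R-w)$, the mean of $a_s$ is at most $6R$. By (2), $a_s\le R':=6R+C$. Inequality (4) and the support property of $\MA(a_s)$ give
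$$E(a_s)\ge E(a)+\int_X(a_s-a)\,\MA(a_s)=E(a)+s\int_Xh\,\MA(a_s).\leqno(14)$$
Let $e=R'-E(a_s)\ge0$. By (7), $\int|h|\,\MA(a_s)\le C(R'+e)$. So (14) gives $e\le2R'+Cs(R'+e)$, which bounds $e$ when $s$ is small.

We may therefore apply (12) to $a$ and $a_s$, with a larger constant $B'$. As $a_s-a\le sh$, with equality on the support of $\MA(a_s)$,
$$I(a_s,a)\le s\int_Xh\,(\MA(a)-\MA(a_s))\le sB'\,I(a_s,a)^{1/2}.$$
Thus $I(a_s,a)^{1/2}\le sB'$, and $\int h\,\MA(a_s)\ge\int h\,\MA(a)-sB'^2$. Inserting this in (14) proves (13). \fin

\subsection{The limit operator}

We return to the sequence $(X_i)$. The convergence $u_i\to u$ holds if and only if, for each $\ep>0$, some $g\in C(W)$ is $\ep$-close in $L^1$ to $u$ and to all but finitely many $u_i$. It is therefore compatible with linear combinations, maxima, inequalities and integrals.

\begin{lem}
Every sequence $u_i\in\cP_i$ with bounded means has a convergent subsequence. If $u_i\in\cP_i$ and $u_i\to u$, then:
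\begin{itemize}
\item[(a)] $u^*=u$ almost everywhere;
\item[(b)] if $g$ is Lipschitz on $W$ and $u\le g$ a.e., then $\limsup_i\sup_{X_i}(u_i-g)\le0$;
\item[(c)] if $f_i\mu_i\to f\m$ and $\|f_i\|_{L^p}$ is bounded for some $p>1$, then $\int u_if_i\,d\mu_i\to\int uf\,d\m$.
\end{itemize}
Moreover, the limits $u$ of mean zero form a relatively compact subset of $L^1(\m)$.
\end{lem}

\demo By (2), $\|u_i\|_{L^1}$ is bounded. Set $g_{i,t}=e^{t\Delta}u_i+nt$. Since $\Delta u_i\ge-n$,
$$u_i\le g_{i,t},\qquad\|g_{i,t}-u_i\|_{L^1}=nt.$$
For fixed $t$, the $g_{i,t}$ extend to uniformly bounded, uniformly Lipschitz functions on $W$, by (3). Along a subsequence they converge uniformly to some $g_t$, for each $t=1/k$.

The $g_t$ form a Cauchy sequence in $L^1(\m)$. Their limit $u$ satisfies $u_i\to u$, $u\le g_t$ and $\|g_t-u\|_{L^1}=nt$. This proves the first assertion and (a). It also proves the last one, because for limits of mean zero $g_t$ lies in a compact subset of $C(W)$ depending only on $t$.

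For (b), observe that (3) gives
$$u_i\le g+C\sqrt t\,\mathrm{Lip}(g)+C(t)\|(u_i-g)_+\|_{L^1}+nt.$$
Let $i\to\infty$ and then $t\to0$.

For (c), let $q$ be the exponent conjugate to $p$. By Lemma 2.2, $u_i$ and $g_{i,t}$ are bounded in $L^{2q}$. By interpolation, $\|g_{i,t}-u_i\|_{L^q}\to0$ as $t\to0$, uniformly in $i$, and the same holds for $g_t-u$. It remains to note that $\int g_{i,t}f_i\,d\mu_i\to\int g_tf\,d\m$. \fin

\begin{lem}
After passing to a subsequence, every $u\in\cE(Z)$ has a lift, and
$$\limsup E_i(u_i)\le E(u)\leqno(15)$$
whenever $u_i\in\cP_i$ tends to $u$ along some further subsequence. The functional $E$ is concave, upper semicontinuous on $L^1(\m)$, and increasing on $\cE(Z)$. It is not changed by further extractions.
\end{lem}

\demo Fix a dense sequence $(g_k)$ in $C(W)$. For rational $r>0$ put
$$e_i(k,r)=\sup\{E_i(v):\ v\in\cP_i,\ \|v-g_k\|_{L^1}<r\},$$
with $\sup\emptyset=-\infty$. Extract so that each $e_i(k,r)$ has a limit $e(k,r)\in[-\infty,\infty[$, and define
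$$\tilde E(u)=\inf\{e(k,r):\ \|u-g_k\|_{L^1(\m)}<r\}.$$
This functional is upper semicontinuous and satisfies (15).

Suppose $\tilde E(u)>-\infty$. Choose $(k_j,r_j)$ with $\|u-g_{k_j}\|_{L^1}<r_j\to0$. For all large $i$, some $v\in\cP_i$ satisfies $\|v-g_{k_j}\|_{L^1}<r_j$ and $E_i(v)>\tilde E(u)-1/j$. Letting $j$ grow slowly with $i$, we obtain $u_i\to u$ with $E_i(u_i)\to\tilde E(u)$. Hence $\tilde E=E$ and lifts exist.

Concavity follows by applying (15) to convex combinations of lifts. If $v\le u$ in $\cE(Z)$, with lifts $(v_i)$ and $(u_i)$, then $\max(u_i,v_i)\to u$, so $E(v)\le E(u)$. \fin

For $u,v\in\cE(Z)$ put
$$\delta(u,v)=E\Big(\frac{u+v}2\Big)-\frac{E(u)+E(v)}2.$$
By (6) and (15), any lifts of $u$ and $v$ satisfy
$$c_n\limsup I(u_i,v_i)\le\delta(u,v).\leqno(16)$$
With (5), this gives, for every Lipschitz function $h$ on $W$,
$$\limsup\Big|\int h\,(\MA(u_i)-\MA(v_i))\Big|\le C\,\mathrm{Lip}(h)\,\delta(u,v)^{1/2}.\leqno(17)$$
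Say that $u^k\to u$ \emph{strongly} if $u^k\to u$ in $L^1(\m)$ and $E(u^k)\to E(u)$. In that case $\delta(u^k,u)\to0$, by upper semicontinuity.

\medskip
\noindent{\bf Proof of (i).} With the strong topology, $\cE(Z)$ is a subspace of $L^1(\m)\times\R$, so it is separable. Choose a countable dense subset and a lift of each of its elements. Extract a last subsequence along which the Monge-Amp\`ere measures of all these lifts converge.

By (17), $\int h\,\MA(u_i)$ is then a Cauchy sequence for every Lipschitz $h$ and every lift of every $u\in\cE(Z)$, and its limit does not depend on the lift. This defines $\MA(u)$, which is carried by $Z$. The same inequality shows that $\MA$ is continuous from the strong topology to the weak topology. \fin

\begin{lem}
Let $(u_i)$ be a lift of $u\in\cE(Z)$, and let $h_i$ be test functions on $X_i$ of bounded size such that $h_i\to0$. Then $\int h_i\,\MA(u_i)\to0$.
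\end{lem}

\demo Otherwise, changing signs if necessary, we have $\int h_i\,\MA(u_i)\ge c>0$ along a subsequence. By (2), the $u_i$ lie in $\cP_i(R)$ for some $R$. Fix a small $s>0$. By Lemmas 2.3 and 2.4, a further subsequence of $P(u_i+sh_i)$ converges to some $a\le u$. By (13) and (15),
$$E(a)\ge E(u)+sc-Bs^2>E(u).$$
This contradicts the monotonicity of $E$. \fin

\subsection{The range of the operator}

We prove (ii), writing $F=F_\nu$.

\medskip
\noindent{\bf Necessity.} Let $\nu=\MA(u)$ and $v\in\cE(Z)$, and choose lifts $(u_i)$, $(v_i)$. By (4),
$$E_i(v_i)-\int v_i\,\MA(u_i)\le E_i(u_i)-\int u_i\,\MA(u_i).$$
The function $v^*$ is a decreasing limit of Lipschitz functions. So Lemma 2.4(b) gives $\limsup\int v_i\,\MA(u_i)\le\int v^*d\nu$, and therefore
$$F(v)\le E(u)-\liminf\int u_i\,\MA(u_i).\leqno(18)$$
The right hand side is finite by (7) and does not depend on $v$.

Suppose moreover that $u$ is continuous. Let $g$ be Lipschitz on $W$, with $g\le u$ on $Z$. Lemma 2.6, applied to $h_i=\max(g-u_i,0)$, shows that $\liminf\int u_i\,\MA(u_i)\ge\int g\,d\nu$. Letting $g$ tend to $u$ in (18), we see that $u$ maximizes $F$.

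\medskip
\noindent{\bf Convergence of maximizing sequences.} Assume that $S=\sup F$ is finite. Since $(\frac{u+v}2)^*\le\frac12(u^*+v^*)$,
$$\delta(u,v)\le S-\tfrac12\big(F(u)+F(v)\big).\leqno(19)$$
Let $(u^k)$ be a maximizing sequence of mean zero, and let $(u^k_i)_i$ be a lift of $u^k$.

The constant sequence $0$ is a lift of $0$, and $I(u^k_i,0)\ge\int u^k_i\,d\mu_i-E_i(u^k_i)$. So (16) and (19) bound both $\limsup_iI(u^k_i,0)$ and $|E(u^k)|$ independently of $k$. In particular there is an $R$, independent of $k$, such that $u_i^k\in\cP_i(R)$ for all large $i$. The same inequalities give
$$\limsup_iI(u^k_i,u^l_i)\longrightarrow0\quad\text{as } k,l\to\infty.\leqno(20)$$

By (8) and the Poincar\'e inequality, $(u^k)$ is a Cauchy sequence in $L^1(\m)$. Its limit $\vf_\nu$ belongs to $\cE(Z)$ by upper semicontinuity. It does not depend on the sequence, since two maximizing sequences can be interlaced. Thus any maximizer of mean zero equals $\vf_\nu$, and so does any continuous solution of mean zero.

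We claim that $u^k\to\vf_\nu$ strongly. Extracting in $k$, we may assume that $E(u^k)\to e\le E(\vf_\nu)$. By (20) we can let $k(i)\to\infty$ so slowly that $v_i=u_i^{k(i)}$ satisfies
$$v_i\to\vf_\nu,\qquad E_i(v_i)\to e,\qquad\eta_k:=\limsup_iI(v_i,u_i^k)\to0\ \text{ as } k\to\infty.$$
Let $(w_i)$ be a lift of $\vf_\nu$. The $w_i-v_i$ are test functions of bounded size which tend to $0$. By (4) and (12), for fixed $k$ and large $i$,
$$E_i(w_i)-E_i(v_i)\le\int(w_i-v_i)\,\MA(v_i)\le\int(w_i-v_i)\,\MA(u^k_i)+B\,I(v_i,u_i^k)^{1/2},$$
where $B$ does not depend on $k$. The last integral tends to $0$ by Lemma 2.6. Hence $E(\vf_\nu)-e\le B\eta_k^{1/2}$ for every $k$, which proves the claim.

\medskip
\noindent{\bf The equation.} Let $h$ be Lipschitz on $W$, and let $s>0$ be small. For fixed $k$, a subsequence of $P(u^k_i+sh)$ converges to some $a\le u^k+sh$. Then $a^*\le(u^k)^*+sh$, and (13) and (15) give
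$$S\ge F(a)\ge F(u^k)+s\int_Zh\,d\big(\MA(u^k)-\nu\big)-Bs^2.$$
Let $k\to\infty$ and use the strong continuity of $\MA$. Dividing by $s$ and letting $s\to0$, we get $\int h\,d(\MA(\vf_\nu)-\nu)\le0$. The same holds for $-h$, so $\MA(\vf_\nu)=\nu$. \fin

\subsection{Convergence of the solutions}

\noindent{\bf Proof of (iii).} Let $f_i\mu_i\to\nu=f\m$ with $\|f_i\|_{L^p}$ bounded. Such sequences exist, with norms at most $2A$, as one sees by approximating $f$ in $L^p$ by continuous densities.

By (11) the $\vf_i$ are uniformly bounded. Let $\vf\in\cE(Z)$ be the limit of a subsequence, and let $(v_i)$ be a lift of any $v\in\cE(Z)$. By (4),
$$E_i(v_i)-\int v_if_i\,d\mu_i\le E_i(\vf_i)-\int\vf_if_i\,d\mu_i.$$
Lemma 2.4 and (15) give, along this subsequence,
$$F(v)\le\liminf E_i(\vf_i)-\int\vf\,d\nu\le\limsup E_i(\vf_i)-\int\vf\,d\nu\le F(\vf).$$
So $\vf$ maximizes $F$, and $\vf=\vf_\nu$ by (ii). Taking $v=\vf$ shows that $E_i(\vf_i)\to E(\vf_\nu)$. Since the subsequence was arbitrary, the whole sequence $(\vf_i)$ is a lift of $\vf_\nu$. The bound (11) passes to the limit. \fin

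\noindent{\bf Proof of (iv).} Extend $h$ continuously to $W$. For large $i$, choose smooth functions $h_i$ on $X_i$ of mean zero, with $|h_i|\le1/2$ and $\sup_{X_i}|h_i-h|\to0$. The solution of $(\star)_i$ for $f_i=1+h_i$ is smooth. Applying $\log x\le x-1$ to the eigenvalues of $\om_i+dd^c\vf_i$ gives
$$\Delta\vf_i\ge\log(1+h_i)\ge h_i-h_i^2.$$
The function $\Delta\vf_i-h_i$ has mean zero, so its $L^1$ norm is at most $2\|h_i\|_{L^2}^2$. Hence
$$\|\vf_i-\Delta^{-1}h_i\|_{L^1}\le C\|h_i\|_{L^2}^2.$$
Now $\vf_i\to\vf_{(1+h)\m}$ by (iii), and $\Delta^{-1}h_i\to\Delta^{-1}h$ by the convergence of eigenvalues and eigenfunctions [CC]. This completes the proof of the theorem. \fin

\section{Proof of the proposition}

Let $X=\mathbb P^1\times\mathbb P^1$, and let $L$ be a large integer, which plays the role of $i$. On $(\mathbb C^*)^2$ use the coordinates $y_j=L^{-1}\log|z_j|^2$ and $\theta_j=\arg z_j$. Write
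$$|y|_1=|y_1|+|y_2|,\qquad Q=\{|y|_1\le1\},\qquad\Pi=[-1,1]^2.$$
We use the usual dictionary between toric metrics and convex functions, see [BB1].

\medskip
\noindent{\bf The metrics.} Consider the probability measure
$$\mu_L=c_L\Big(1+e^{-L}\sum_{m\in\{-1,0,1\}^2\setminus\{0\}}|z^m|^2\Big)^{-1}dy\,d\theta.$$
The nine monomials form a basis of $H^0(X,-K_X)$, so $\mu_L$ is a smooth volume form with positive Ricci form. As $L\to\infty$, the law of $y$ under $\mu_L$ tends in total variation to the uniform law on $Q$, and its first moments stay bounded.

Let $\om_L\in2\pi L^{-1}c_1(X)$ be the K\"ahler form with normalized volume form $\mu_L$. Then $\om_L=dd^c\phi_L(y)$, where $\phi_L$ is convex, even, symmetric in $y_1,y_2$, and normalized by $\phi_L(0)=0$. The map $\nabla\phi_L$ sends the law of $y$ to the uniform law on $\Pi$. The Riemannian metric is
$$\sum_{j,k}\partial_j\partial_k\phi_L\,\big(\tfrac12\,dy_jdy_k+2L^{-2}d\theta_jd\theta_k\big).$$
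Applying the Cauchy-Schwarz inequality along a segment, we get
$$d_{\om_L}\big((y,\theta),(y',\theta)\big)^2\le\tfrac12\,\langle\nabla\phi_L(y)-\nabla\phi_L(y'),\,y-y'\rangle.\leqno(21)$$

Since $\nabla\phi_L$ is bounded, so is the integral of $\mathrm{tr}\,D^2\phi_L$ over $Q$. Hence some torus orbit over $Q$ has bounded diameter. By (21), the set $\{y\in Q\}$ lies in a ball $B(x,r)$ with $r$ independent of $L$, and this ball has measure at least $1/2$.

If a point of $X$ is at distance $\ell>r$ from $x$, the Bishop-Gromov inequality at that point gives $\mu_L(B(x,r))\le1-\big(\frac{\ell-r}{\ell+r}\big)^4$. So the diameters are bounded.

\medskip
\noindent{\bf Two nearby points.} The Legendre transform $\phi_L^\vee$ is nonnegative and vanishes at $0$. Under the uniform law on $\Pi$, its gradient has the law of $y$. Along a subsequence, $\phi_L^\vee$ therefore converges locally uniformly in the interior of $\Pi$ to a symmetric convex function $\chi$ with $\nabla\chi\in Q$. Thus $\chi$ is $1$-Lipschitz for the sup norm and extends to $\Pi$.

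We have $\phi_L^\vee(t\xi)\le\phi_L^\vee(\xi)$ for $0\le t\le1$. So, uniformly in $L$, the supremum defining $\phi_L(y)$ is almost attained on a compact subset of the interior of $\Pi$. Consequently
$$\phi_L(y)\longrightarrow\phi(y):=\sup_{\xi\in\Pi}\big(\langle\xi,y\rangle-\chi(\xi)\big).$$
With $\bar\xi=(\xi_1+\xi_2)/2$, convexity and symmetry give
$$\chi(\xi)\ge\chi(\bar\xi,\bar\xi)\ge\chi(1,1)-(1-\bar\xi).$$
Hence $\phi(y)=y_1+y_2-\chi(1,1)$ whenever $y_1,y_2\ge1/2$.

Take $b=(3/5,3/5)$ and $b'=(3/5,4/5)$. At both points $\nabla\phi_L\to(1,1)$. By (21), the distance between $x_L=(b,0)$ and $x'_L=(b',0)$ tends to zero, whereas
$$\phi_L(b')-\phi_L(b)\longrightarrow1/5.$$

\noindent{\bf The solutions.} Let $a=(0,4/5)$ and $Q'=\{|y-a|_1\le1/100\}\subset Q$. Let $f_L$ be the indicator function of $\{y\in Q'\}$ divided by its $\mu_L$-measure. These densities are uniformly bounded.

By uniqueness, the solution $\vf_L$ is torus invariant. So $\psi_L=\phi_L+\vf_L$ is a convex function of $y$ whose real Monge-Amp\`ere measure is carried by $Q'$. Its Legendre transform is finite exactly on $\Pi$ and has gradient in $Q'$ almost everywhere. Up to an additive constant, $\psi_L(y)$ is therefore within $1/100$ of $|y-a|_1$. It follows that $\psi_L(b)-\psi_L(b')\ge1/5-1/50$, and
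$$\vf_L(x_L)-\vf_L(x_L')\ge\frac25-\frac1{50}-o(1)\ge\frac13$$
for large $L$ in the subsequence. \fin

\begin{thebibliography}{BBEGZ}
\small
\bibitem[BM]{BM} S. Bando, T. Mabuchi, Uniqueness of Einstein K\"ahler metrics modulo connected group actions, Adv. Stud. Pure Math. 10 (1987).
\bibitem[BB1]{BB1} R. Berman, B. Berndtsson, Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties, Ann. Fac. Sci. Toulouse Math. 22 (2013).
\bibitem[BB2]{BB2} R. Berman, B. Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, J. Amer. Math. Soc. 30 (2017).
\bibitem[BBEGZ]{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties, J. Reine Angew. Math. 751 (2019).
\bibitem[BBGZ]{BBGZ} R. Berman, S. Boucksom, V. Guedj, A. Zeriahi, A variational approach to complex Monge-Amp\`ere equations, Publ. Math. IH\'ES 117 (2013).
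\bibitem[BDL]{BDL} R. Berman, T. Darvas, C. H. Lu, Convexity of the extended K-energy and the large time behavior of the weak Calabi flow, Geom. Topol. 21 (2017).
\bibitem[Be]{Be} B. Berndtsson, Probability measures related to geodesics in the space of K\"ahler metrics, arXiv:0907.1806.
\bibitem[Bo]{Bo} C. Borell, Convex measures on locally convex spaces, Ark. Mat. 12 (1974).
\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, M. Jonsson, Solution to a non-Archimedean Monge-Amp\`ere equation, J. Amer. Math. Soc. 28 (2015).
\bibitem[BJ]{BJ} S. Boucksom, M. Jonsson, Measures of finite energy in pluripotential theory: a synthetic approach, arXiv:2307.01697.
\bibitem[CC]{CC} J. Cheeger, T. Colding, On the structure of spaces with Ricci curvature bounded below I, III, J. Differential Geom. 46 (1997), 54 (2000).
\bibitem[Ch]{Ch} X. X. Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000).
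\bibitem[CTW]{CTW} J. Chu, V. Tosatti, B. Weinkove, On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics, Ann. PDE 3 (2017).
\bibitem[DP]{DP} J.-P. Demailly, N. Pali, Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds, Internat. J. Math. 21 (2010).
\bibitem[DGG]{DGG} E. Di Nezza, V. Guedj, H. Guenancia, Families of singular K\"ahler-Einstein metrics, J. Eur. Math. Soc. 25 (2023).
\bibitem[DS]{DS} S. Donaldson, S. Sun, Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry, Acta Math. 213 (2014).
\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations, Int. Math. Res. Not. (2008).
\bibitem[Ga]{Ga} S. Gallot, In\'egalit\'es isop\'erim\'etriques et analytiques sur les vari\'et\'es riemanniennes, Ast\'erisque 163--164 (1988).
\bibitem[GZ]{GZ} V. Guedj, A. Zeriahi, Degenerate complex Monge-Amp\`ere equations, EMS Tracts in Mathematics 26 (2017).
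\bibitem[GSS1]{GSS1} B. Guo, J. Song, J. Sturm, Geometric H\"older estimates for complex Monge-Amp\`ere equations, arXiv:2609.28982.
\bibitem[GSS2]{GSS2} B. Guo, J. Song, J. Sturm, Ricci entropy, RCD structures and K\"ahler spaces, arXiv:2609.28986.
\bibitem[K1]{K1} S. Ko\l odziej, The complex Monge-Amp\`ere equation, Acta Math. 180 (1998); The Monge-Amp\`ere equation on compact K\"ahler manifolds, Indiana Univ. Math. J. 52 (2003).
\bibitem[K2]{K2} S. Ko\l odziej, H\"older continuity of solutions to the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds, Math. Ann. 342 (2008).
\bibitem[LY]{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986).
\bibitem[Li]{Li} Y. Li, Uniform Skoda integrability and Calabi-Yau degeneration, Anal. PDE 17 (2024).
\bibitem[LS]{LS} G. Liu, G. Sz\'ekelyhidi, Gromov-Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below, Geom. Funct. Anal. 32 (2022).
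\bibitem[To]{To} V. Tosatti, Limits of Calabi-Yau metrics when the K\"ahler class degenerates, J. Eur. Math. Soc. 11 (2009).
\bibitem[Y]{Y} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I, Comm. Pure Appl. Math. 31 (1978).
\end{thebibliography}

\end{document}
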